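# Justification logic with negative introspection is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modal logics K5, K45, KD45 and S5 are decidable. Their explicit counterparts, the justification logics with negative introspection, have been known to be decidable only for finite constant specifications. We prove that they are undecidable for every axiomatically appropriate schematic constant specification, including the total one. In particular JT45, the Logic of Proofs for S5, is $\Sigma^0_1$-complete. The result does not depend on the choice of propositional axioms or on the form of axiom necessitation.

## 1. Introduction

Justification logic replaces $\Box A$ by $t{:}A$, read "$t$ is a reason for $A$". Artemov's Logic of Proofs LP is the explicit counterpart of S4 [2]. Pacuit [9] and Rubtsova [10] added the negative introspection axiom
$$\neg t{:}A\to\ ?t{:}\neg t{:}A$$
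to obtain counterparts of S5 and related logics.

Each logic has a parameter, its *constant specification*, which says which constants justify which axioms. The standard choice is the total specification, in which every constant justifies every axiom.

### Known results

* The logics J, JD, JT, J4, JD4 and LP, which lack negative introspection, are decidable for every decidable, schematic, axiomatically appropriate constant specification. This goes back to Mkrtychev [8] and Kuznets [6]; see [12] for this formulation.
* Studer [11] proved decidability for logics with negative introspection, including JT45, when the constant specification is **finite**. A finite specification is never axiomatically appropriate, so his theorem leaves the standard systems open.
* Kuznets showed that a specially constructed, decidable but non-schematic specification can make LP undecidable (see [6]). This does not apply to schematic or total specifications.

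To my knowledge, the decision problem had not been settled for any of the logics with negative introspection under an axiomatically appropriate schematic specification.

### New result

We settle it for all of them: **J5, JD5, JT5, J45, JD45 and JT45 are undecidable for every such specification.** Theorem 1 is the precise statement.

### Method

The main difficulty is that a constant may justify many axiom schemes. A term built to encode one derivation then encodes unintended derivations as well.

Achilleos [1], building on Milnikel [7], overcame this difficulty in his $\Sigma^p_2$ and NEXP lower bounds for logics without negative introspection. He supplies a term with hypotheses about fresh atoms and observes that each occurrence of an input contributes just one premise. He then excludes all unintended derivations at once, by a countermodel to the selected premises [1, Lemmas 2 and 3].

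We apply this idea to inputs $?t$, which supply infinitely many premises. A single formula then expresses a constraint quantified over all formulas, and finitely many such constraints describe a tiling. The factivity axiom $t{:}A\to A$ makes the construction of a model circular. We resolve this by padding and truncation (Lemma 9).

## 2. The logics and the theorem

Terms and formulas are given by
$$t::=c\mid x\mid t\cdot t\mid t+t\mid\ !t\mid\ ?t\mid\bar?t,$$
$$A::=p\mid\bot\mid\neg A\mid A\to A\mid A\wedge A\mid A\vee A\mid t{:}A .$$
Here $c$ ranges over constants and $x$ over justification variables. Connectives other than $\to$ may be abbreviations, and a logic may omit term operations that it does not use.

The formula $\neg t{:}A$ means $\neg(t{:}A)$. Application associates to the left and implication to the right. We write $\mathrm{Fm}$ for the set of formulas and $|A|$ for the length of $A$. A term is *closed* if it is built from constants using only $\cdot$ and $!$. We write $\#t$ for the number of occurrences of constants in $t$.

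The axiom schemes are as follows.

| Name | Scheme |
|---|---|
| App | $s{:}(A\to B)\to(t{:}A\to(s\cdot t){:}B)$ |
| Sum | $s{:}A\vee t{:}A\to(s+t){:}A$, or the two corresponding implications |
| jD | $t{:}\bot\to\bot$ |
| jT | $t{:}A\to A$ |
| j4 | $t{:}A\to\ !t{:}t{:}A$ |
| j5 | $\neg t{:}A\to\ ?t{:}\neg t{:}A$ |
| jB | $\neg A\to\bar?t{:}\neg t{:}A$ |

The logic J has modus ponens, App, Sum and any complete set of classical propositional axiom schemes. This set may be finite or may contain all tautologies. The other logics add the schemes indicated by their names, and LP is JT4.

Two conventions for constant specifications are in use (see [5]), and we allow both.

1. $\mathcal{CS}$ is a set of formulas $c{:}A$ with $A$ an axiom. For each of them, the formulas $c{:}A$, $\ !c{:}c{:}A$, $\ !!c{:}!c{:}c{:}A,\dots$ are theorems.
2. $\mathcal{CS}$ is a set of formulas $c_n{:}\cdots{:}c_1{:}A$ with $A$ an axiom and $n\ge1$. All its members are theorems.

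$\mathcal{CS}$ is *axiomatically appropriate* if every axiom is justified by some constant. Under the second convention, every member of $\mathcal{CS}$ must also be justified by some constant. It is *schematic* if constants justify whole axiom schemes.

We use two standard properties of axiomatically appropriate schematic specifications [2, 6]. Both follow by induction on derivations.

* **Substitution.** Theorems are closed under substituting formulas for propositional variables and terms for justification variables.
* **Internalization.** If $\vdash A$, then $\vdash e{:}A$ for some closed term $e$.

Let $\mathrm{Ax}$ consist of all instances of tautologies and of all schemes in the table. Put
$$\Lambda=\{c_n{:}\cdots{:}c_1{:}A\mid n\ge0,\ A\in\mathrm{Ax},\ c_1,\dots,c_n\text{ constants}\}.$$
Let $\mathsf L_{\max}$ be the closure of $\Lambda$ under modus ponens. It contains every logic just described, with every constant specification. For the first convention this uses j4.

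**Theorem 1.** *Let $\mathcal{CS}$ be an axiomatically appropriate schematic constant specification for J5. Every set of formulas $\mathsf L$ with*
$$\mathsf{J5}_{\mathcal{CS}}\subseteq\mathsf L\subseteq\mathsf L_{\max}$$
*is $\Sigma^0_1$-hard under many-one reductions.*

We reduce from the domino problem. Let $\Delta=\{(0,0),(1,0),(0,1)\}$. A *tile system* is a finite nonempty set $V$ with relations $R_\delta\subseteq V^2$ for $\delta\in\Delta$, where $R_{(0,0)}$ is equality. A *tiling* is a map $f:\mathbb N^2\to V$ with
$$(f(p),f(p+\delta))\in R_\delta\qquad\text{for all }p\in\mathbb N^2,\ \delta\in\Delta.$$
By Berger's theorem [3], the set of tile systems without a tiling is $\Sigma^0_1$-complete. (Tiling the quadrant and tiling the plane are equivalent by compactness.)

From a tile system we compute a formula $\Phi$ with two properties.

* **(A)** If $\mathsf{J5}_{\mathcal{CS}}\nvdash\neg\Phi$, there is a tiling.
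* **(B)** If there is a tiling, then $\neg\Phi\notin\mathsf L_{\max}$.

Hence $\neg\Phi\in\mathsf L$ exactly when there is no tiling, which proves Theorem 1. In Sections 3–6, $\vdash$ denotes provability in $\mathsf{J5}_{\mathcal{CS}}$.

## 3. The reduction

### 3.1 Effective internalization

Fix distinct propositional variables $q,r,X,Y$. Fix closed terms $k,m$ with
$$\vdash k{:}(q\to X\to q),\qquad \vdash m{:}(X\to Y\to q\to X\wedge Y),\tag{1}$$
and put $\ell=2\,\#k+\#m$.

Let $\mathcal B$ be a finite set consisting of:

* the two theorems in (1);
* one instance each of App and j5, written with distinct variables;
* finitely many tautologies whose instances axiomatize classical logic.

Write $\vdash_0A$ if $A$ follows by modus ponens from substitution instances of members of $\mathcal B$.

**Lemma 2.** *Given $A$ with $\vdash_0A$, one can compute a closed term $e$ with $\vdash e{:}A$.*

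*Proof.* Internalize each of the finitely many members of $\mathcal B$ in advance. By substitution, each resulting closed term justifies all instances of its formula. Search for a $\vdash_0$-derivation of $A$. Replace its leaves by these terms and each use of modus ponens by application. ∎

Thus we need no computability assumption on $\mathcal{CS}$.

### 3.2 Tests

A *test* is a tuple
$$\theta=\bigl(H;\ (s_1,F_1),\dots,(s_j,F_j)\bigr),$$
where the $s_i$ are terms, $H$ and the $F_i$ are formulas, $H$ contains neither $X$ nor $Y$, and
$$\vdash_0H\to\neg(F_1\wedge\dots\wedge F_j).\tag{2}$$

Put $\widehat H=\neg H\to r$. By (2) and Lemma 2, we can compute a closed term $e_\theta$ with
$$\vdash e_\theta{:}\bigl(\underbrace{\widehat H\to\dots\to\widehat H}_{\ell+1\text{ copies}}\to F_1\to\dots\to F_j\to r\bigr).\tag{3}$$
Take a fresh justification variable $h_\theta$ and define
$$T_\theta=e_\theta\cdot\underbrace{h_\theta\cdots h_\theta}_{\ell+1\text{ copies}}\cdot s_1\cdots s_j,
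\qquad
\Phi_\theta=h_\theta{:}\widehat H\ \wedge\ \neg T_\theta{:}r .$$
The repetition of $h_\theta$ is padding, needed only in Lemma 9.

**Lemma 3.** *Let $F_1',\dots,F_j'$ result from $F_1,\dots,F_j$ by one substitution of formulas for $X$ and $Y$. Then*
$$\vdash\Phi_\theta\to\neg(s_1{:}F_1'\wedge\dots\wedge s_j{:}F_j').$$

*Proof.* Apply the substitution to (3). It does not change $e_\theta$, $\widehat H$ or $r$. By App, the formulas $h_\theta{:}\widehat H$ and $s_i{:}F_i'$ together imply $T_\theta{:}r$. ∎

Note that $\Phi_\theta$ does not assert $H$. In our final model, the hypotheses of the tests of types I and II below are false.

### 3.3 The formula $\Phi$

Let $U=\{a_1,a_2,b_1,b_2\}$ consist of four terms of the form
$$u=k\cdot g_u,$$
where the $g_u$ are distinct justification variables. For $u\in U$ put
$$W_u(A)=\neg\,?u{:}\neg u{:}A .$$
Axiom j5 for $u$ (contraposed) and for $?u$ gives
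$$\vdash_0W_u(A)\to u{:}A,\qquad\vdash_0W_u(A)\to\ ??u{:}W_u(A).\tag{4}$$

Take a further variable $z_\tau$ for each tile $\tau\in V$. For a letter $\alpha\in\{a,b\}$, the symbols $\alpha_1,\alpha_2$ denote the corresponding members of $U$. Put
$$P_\alpha(A,B)=W_{\alpha_1}(A)\wedge W_{\alpha_2}(B),\qquad
x_{\alpha,\tau}=m\cdot{??\alpha_1}\cdot{??\alpha_2}\cdot z_\tau .$$
We read $x_{\alpha,\tau}{:}P_\alpha(A,B)$ as "the point $(A,B)$ of sort $\alpha$ carries the tile $\tau$". By (1), (4) and App,
$$\vdash_0P_\alpha(A,B)\wedge z_\tau{:}q\to x_{\alpha,\tau}{:}P_\alpha(A,B).\tag{5}$$

Write $A^{[0]}=A$ and $A^{[1]}=A\to q$. For $d\in\{1,2\}$ put
$$H_{d,0}=\neg(b_d\cdot a_d){:}q,\qquad H_{d,1}=\neg(a_d\cdot b_d){:}q .$$

We use three types of tests.

**Type I (points exist).** For each $u\in U$, take $H=g_u{:}q$ and the single pair
$$\bigl(?u,\ \neg u{:}(X\to q)\bigr).$$
Condition (2) follows from (1) and App.

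**Type II (points carry tiles).** For each $\alpha\in\{a,b\}$, take $H=\bigvee_{\tau\in V}z_\tau{:}q$ and the pairs
$$\bigl(??\alpha_1,\ W_{\alpha_1}(X)\bigr),\qquad\bigl(??\alpha_2,\ W_{\alpha_2}(Y)\bigr),$$
$$\bigl(?x_{\alpha,\tau},\ \neg x_{\alpha,\tau}{:}P_\alpha(X,Y)\bigr)\quad\text{for all }\tau\in V.$$
Condition (2) follows from (5).

**Type III (neighbours are compatible).** For each $\delta=(\delta_1,\delta_2)\in\Delta$ and each $(\sigma,\tau)\in V^2\setminus R_\delta$, take $H=H_{1,\delta_1}\vee H_{2,\delta_2}$ and the pairs
$$\bigl(x_{b,\sigma},\ P_b(X^{[1-\delta_1]},Y^{[1-\delta_2]})\bigr),\qquad
\bigl(x_{a,\tau},\ P_a(X^{[\delta_1]},Y^{[\delta_2]})\bigr).$$
By (4), the two formulas imply $b_1{:}X^{[1-\delta_1]}$ and $a_1{:}X^{[\delta_1]}$. By App these refute $H_{1,\delta_1}$. The second coordinate refutes $H_{2,\delta_2}$ in the same way, so (2) holds.

Let $\Phi$ be the conjunction of the formulas $\Phi_\theta$ over these finitely many tests. It is computable from the tile system.

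## 4. Proof of (A)

Suppose $\nvdash\neg\Phi$. Take a maximal $\mathsf{J5}_{\mathcal{CS}}$-consistent set containing $\Phi$, and say that its members *hold*. Put
$$N_0=q\to q,\qquad N_{i+1}=N_i\to q.$$

Every $N_i$ has the form $A\to q$. So Lemma 3 for type I shows that $W_u(N_i)$ holds for all $u\in U$ and $i\in\mathbb N$. By (4), $??u{:}W_u(N_i)$ holds too.

Fix $\alpha,i,j$. By Lemma 3 for type II, there is a tile $\tau$ for which
$$?x_{\alpha,\tau}{:}\neg x_{\alpha,\tau}{:}P_\alpha(N_i,N_j)$$
fails. By j5, $x_{\alpha,\tau}{:}P_\alpha(N_i,N_j)$ holds.

We can therefore choose $f,f':\mathbb N^2\to V$ such that, for all $p=(p_1,p_2)$, both
$$x_{a,f(p)}{:}P_a(N_{2p_1},N_{2p_2})
\qquad\text{and}\qquad
x_{b,f'(p)}{:}P_b(N_{2p_1+1},N_{2p_2+1})$$
hold.

Suppose that $(\sigma,\tau)=(f'(p),f(p+\delta))$ is not in $R_\delta$. Apply Lemma 3 to the corresponding test of type III, substituting $N_{2p_1+\delta_1}$ for $X$ and $N_{2p_2+\delta_2}$ for $Y$. It says that
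$$x_{b,\sigma}{:}P_b(N_{2p_1+1},N_{2p_2+1})
\qquad\text{and}\qquad
x_{a,\tau}{:}P_a(N_{2(p_1+\delta_1)},N_{2(p_2+\delta_2)})$$
do not both hold. This contradicts the choice of $f$ and $f'$.

Hence $(f'(p),f(p+\delta))\in R_\delta$ for all $p$ and $\delta$. Taking $\delta=(0,0)$ gives $f'=f$, so $f$ is a tiling. ∎

## 5. Semantics

We use a variant of Mkrtychev's semantics [8], and need only its soundness. From now on, "axiom" means a member of $\mathrm{Ax}$.

For sets of formulas put
$$S\cdot S'=\{B\mid(A\to B)\in S\text{ for some }A\in S'\}.$$
For closed terms define
$$E(c)=\Lambda,\qquad E(!t)=\{t{:}A\mid A\in E(t)\},\qquad E(s\cdot t)=E(s)\cdot E(t).$$

A *structure* $M$ consists of a valuation of the propositional variables **that makes $q$ true**, and a set $D(t)\subseteq\mathrm{Fm}$ for every term $t$, subject to these requirements:

* $D(t)=E(t)$ if $t$ is a constant or a closed application term;
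* $D(!t)=\{t{:}A\mid A\in\mathrm{Fm}\}$ and $D(?t)=\{\neg t{:}A\mid A\in\mathrm{Fm}\}$;
* $D(s+t)=D(\bar?t)=\mathrm{Fm}$.

So $D$ may be chosen freely on justification variables and on application terms that are not closed. Truth is defined by recursion on formulas, with the classical clauses for connectives and
$$M\models t{:}A\iff A\in D(t)\text{ and }M\models A.$$
When the structure is understood, write $[t]=\{A\mid M\models t{:}A\}$. Thus $[t]\subseteq D(t)$.

The instances of App with conclusion of the form $(s\cdot t){:}B$ are called its instances *at* $s\cdot t$. They are all true provided that
$$[s]\cdot[t]\subseteq D(s\cdot t).\tag{6}$$
A *model* is a structure satisfying (6) at every application term.

**Lemma 4.**

1. *In every structure, all axioms other than instances of App are true.*
2. *In every structure, $[t]\subseteq E(t)$ for closed $t$, and (6) holds at closed application terms.*
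3. *If $t$ is closed and $A\in E(t)$, there is a set of at most $\#t$ axioms such that every structure satisfying them satisfies $t{:}A$, and hence $A$.*
4. *Every model satisfies $\mathsf L_{\max}$, and satisfies $E(t)$ for every closed $t$.*

*Proof.* (1) The truth clause gives jT and jD. In each of Sum, j4, j5 and jB, the antecedent implies that the formula to be justified is true. That formula belongs to the relevant set $D$ by definition.

(2) The inclusion follows by induction on $t$, using $[!t]=\{t{:}A\mid A\in[t]\}$. It gives $[s]\cdot[t]\subseteq E(s)\cdot E(t)=D(s\cdot t)$.

(3) Use induction on $t$. If $t$ is a constant, then $A=c_n{:}\cdots{:}c_1{:}A_0$ with $A_0$ an axiom. If $A_0$ is true, then so are $c_1{:}A_0$, $\ c_2{:}c_1{:}A_0,\dots,t{:}A$ in turn. For $!s$, use the induction hypothesis and part 1. For $s\cdot s'$, take the union of the sets for the two premises and use part 2.

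(4) A model satisfies all axioms. By part 3 it satisfies each $E(t)$, and in particular $\Lambda$. Modus ponens preserves truth. ∎

**Convention.** When we specify a structure, every freely selectable set $D(t)$ that we do not mention is $\mathrm{Fm}$. To show that the structure is a model, we then need to check (6) only at the application terms that we mention.

In every structure,
$$[?t]=\{\neg t{:}A\mid A\notin[t]\}.$$
For $u\in U$ put
$$J_u=\{\neg\,?u{:}F\mid F\text{ is not of the form }\neg u{:}A\}.$$
It follows that, in every structure,
$$J_u\text{ is true},\qquad W_u(A)\leftrightarrow u{:}A\text{ is true},\qquad
[??u]=J_u\cup\{W_u(A)\mid A\in[u]\}.\tag{7}$$

## 6. Proof of (B)

Let $f$ be a tiling. By Lemma 4(4), it suffices to construct a model of $\Phi$.

### 6.1 The intended evidence

Define
$$Q=\{q\}\cup\bigl(E(k)\cdot\{q\}\bigr),\qquad\Omega_u(A)=J_u\cup\{W_u(A)\},$$
$$C_\alpha(A,B)=E(m)\cdot\Omega_{\alpha_1}(A)\cdot\Omega_{\alpha_2}(B)\cdot\{q\}.$$
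These sets include the results of all unintended uses of the constants in $k$ and $m$. We do not need to know exactly what they contain. The following property is enough.

**Lemma 5.**

1. *For each $A\in Q$ there is a set of at most $\#k$ axioms such that every structure satisfying them satisfies $A$.*
2. *For each $F\in C_\alpha(A,B)$ there is a set of at most $\#m$ axioms such that every structure satisfying them, $\alpha_1{:}A$ and $\alpha_2{:}B$ satisfies $F$.*

*In particular, every model satisfies $Q$, and every model of $\alpha_1{:}A\wedge\alpha_2{:}B$ satisfies $C_\alpha(A,B)$.*

*Proof.* In part 1, either $A=q$ or $(q\to A)\in E(k)$. In part 2, $E(m)$ contains a formula $G_1\to G_2\to q\to F$ with $G_1\in\Omega_{\alpha_1}(A)$ and $G_2\in\Omega_{\alpha_2}(B)$. Apply Lemma 4(3), the facts in (7), and the truth of $q$. ∎

Define the *height* of a formula by $\mathrm{ht}(A\to q)=\mathrm{ht}(A)+1$, with height $0$ for formulas not of this form. Assign to every pair of formulas two positions in $\mathbb N^2$:
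$$\pi_a(A,B)=\Bigl(\bigl\lceil\tfrac{\mathrm{ht}A}2\bigr\rceil,\bigl\lceil\tfrac{\mathrm{ht}B}2\bigr\rceil\Bigr),\qquad
\pi_b(A,B)=\Bigl(\bigl\lfloor\tfrac{\mathrm{ht}A}2\bigr\rfloor,\bigl\lfloor\tfrac{\mathrm{ht}B}2\bigr\rfloor\Bigr).$$
Put
$$S_{\alpha,\tau}=\bigcup\{C_\alpha(A,B)\mid A,B\in Q,\ f(\pi_\alpha(A,B))=\tau\}.$$

The *intended evidence* $I$ is defined by
$$I(u)=Q\quad(u\in U),\qquad I(x_{\alpha,\tau})=S_{\alpha,\tau},\qquad I(h_\theta)=\{\widehat H\},$$
where $H$ is the hypothesis of $\theta$, and by
$$I(?t)=\{\neg t{:}A\mid A\notin I(t)\}\qquad\text{for }t\text{ of the form }u,\ x_{\alpha,\tau}\text{ or }?u.$$
In particular,
$$I(??u)=J_u\cup\{W_u(A)\mid A\in Q\}=\bigcup_{A\in Q}\Omega_u(A).\tag{8}$$

For a test $\theta$, let $t_1,t_2,\dots$ be the successive arguments of $e_\theta$ in $T_\theta$. The first $\ell+1$ are $h_\theta$, and the rest are $s_1,\dots,s_j$. Define the prefixes of $T_\theta$ and their intended evidence by
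$$T^0_\theta=e_\theta,\qquad T^i_\theta=T^{i-1}_\theta\cdot t_i,$$
$$I(T^0_\theta)=E(e_\theta),\qquad I(T^i_\theta)=I(T^{i-1}_\theta)\cdot I(t_i).$$
The terms $T^i_\theta$ with $i\ge1$ are not closed. They are pairwise distinct, and differ from all terms $u$ and $x_{\alpha,\tau}$, because each test has its own variable $h_\theta$.

### 6.2 No selection of premises yields $r$

This is where we use the idea from [1]. Each input of a test contributes one formula, so a countermodel needs to accommodate only one point of each sort.

**Lemma 6.** *Let $(H;(s_1,F_1),\dots,(s_j,F_j))$ be one of our tests, and choose any $G_i\in I(s_i)$ for $1\le i\le j$. Then some model satisfies $H,G_1,\dots,G_j$ and $\neg r$.*

*Proof.* In each case, take a valuation with $q$ true and $r$ false.

**Type I.** The chosen formula is $\neg u{:}A$ with $A\notin Q$. Set $D(g_u)=\{q\}$ and $D(u)=Q$. Since $[k]\cdot[g_u]\subseteq E(k)\cdot\{q\}\subseteq Q$, this is a model. It satisfies $g_u{:}q$ and $\neg u{:}A$.

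**Type II.** By (8), the first two chosen formulas satisfy $G_d\in\Omega_{\alpha_d}(A_d)$ for some $A_1,A_2\in Q$. The others are $\neg x_{\alpha,\sigma}{:}K_\sigma$ with $K_\sigma\notin S_{\alpha,\sigma}$, one for each $\sigma\in V$. Let $\tau=f(\pi_\alpha(A_1,A_2))$, and set
$$D(g_{\alpha_d})=\varnothing,\qquad D(\alpha_d)=\{A_d\}\qquad(d=1,2),$$
$$D(m\cdot{??\alpha_1})=E(m)\cdot\Omega_{\alpha_1}(A_1),$$
$$D(m\cdot{??\alpha_1}\cdot{??\alpha_2})=E(m)\cdot\Omega_{\alpha_1}(A_1)\cdot\Omega_{\alpha_2}(A_2),$$
$$D(z_\tau)=\{q\},\qquad D(x_{\alpha,\tau})=C_\alpha(A_1,A_2),$$
$$D(z_\sigma)=D(x_{\alpha,\sigma})=\varnothing\qquad(\sigma\ne\tau).$$

At $\alpha_d$, and at $x_{\alpha,\sigma}$ for $\sigma\ne\tau$, condition (6) holds because the right factor justifies nothing. At the three remaining application terms it holds because $[m]\subseteq E(m)$ and, by (7), $[??\alpha_d]\subseteq\Omega_{\alpha_d}(A_d)$. So this is a model.

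By Lemma 5, each $A_d$ is true. Hence $\alpha_d{:}A_d$ is true, and so is $G_d$ by (7). For every $\sigma\in V$ we have $D(x_{\alpha,\sigma})\subseteq S_{\alpha,\sigma}$, so $\neg x_{\alpha,\sigma}{:}K_\sigma$ is true. Finally $z_\tau{:}q$ is true, and therefore so is $H$.

**Type III.** Let the test belong to $\delta$ and $(\sigma,\tau)\notin R_\delta$. There are $A_1,A_2,B_1,B_2\in Q$ with
$$G_1\in C_b(B_1,B_2),\qquad f(\pi_b(B_1,B_2))=\sigma,$$
$$G_2\in C_a(A_1,A_2),\qquad f(\pi_a(A_1,A_2))=\tau.$$

Say that coordinate $d$ *matches* if either $\delta_d=0$ and $B_d=(A_d\to q)$, or $\delta_d=1$ and $A_d=(B_d\to q)$. In both cases
$$\lceil\mathrm{ht}(A_d)/2\rceil=\lfloor\mathrm{ht}(B_d)/2\rfloor+\delta_d .$$
If both coordinates matched, we would have $\pi_a(A_1,A_2)=\pi_b(B_1,B_2)+\delta$. Since $f$ is a tiling, this would give $(\sigma,\tau)\in R_\delta$. So some coordinate does not match.

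Set $D(g_u)=\varnothing$ for all $u\in U$. For $d=1,2$ set
$$D(a_d)=\{A_d\},\qquad D(b_d)=\{B_d\},$$
$$D(a_d\cdot b_d)=\{A_d\}\cdot\{B_d\},\qquad D(b_d\cdot a_d)=\{B_d\}\cdot\{A_d\}.$$
Condition (6) is immediate at these terms, so this is a model. By Lemma 5 it satisfies all the formulas $a_d{:}A_d$ and $b_d{:}B_d$, and hence $G_1$ and $G_2$. It satisfies $H_{d,\delta_d}$ for a coordinate $d$ that does not match, and hence it satisfies $H$. ∎

**Lemma 7.** *For each of our tests $\theta$, we have $r\notin I(T_\theta)$.*

*Proof.* Otherwise, by the definition of $I(T_\theta)$, the set $E(e_\theta)$ contains a formula
$$\widehat H\to\dots\to\widehat H\to G_1\to\dots\to G_j\to r$$
with $G_i\in I(s_i)$. By Lemma 4(4), this formula is true in every model. But it is false in the model from Lemma 6, since $H$ implies $\widehat H$. ∎

### 6.3 The model of $\Phi$

Define a structure $M$ as follows.

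* Both $q$ and $r$ are true.
* $D(g_u)=D(z_\tau)=\varnothing$ for all $u$ and $\tau$.
* $D(t)=I(t)$ for each term $t$ of the form $u$, $\ x_{\alpha,\tau}$, $\ h_\theta$, or $T^i_\theta$ with $i\ge1$.

Since $r$ is true, each $h_\theta{:}\widehat H$ is true. By Lemma 7, each $T_\theta{:}r$ is false. Thus $M\models\Phi$, and it remains to show that $M$ is a model.

Put
$$\mathcal G=Q\cup\bigcup_{\alpha,\tau}S_{\alpha,\tau}.$$
If a member of $\mathcal G$ were false in $M$, then some $?u$ or $?x_{\alpha,\tau}$ would justify more than intended, and (6) could fail at a prefix of a test term. On the other hand, Lemma 5 derives the truth of $\mathcal G$ from axioms that may include App at those very prefixes. The padding breaks this circle.

For $n\in\mathbb N\cup\{\infty\}$ and $1\le i\le\ell+1$, obtain $M_{n,i}$ from $M$ by setting
$$D(T^j_\theta)=\{B\in I(T^j_\theta)\mid |B|<n\}$$
for all tests $\theta$ and all prefixes with $j\ge i$. Thus $M_{\infty,i}=M$.

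If $|t{:}B|\le n$, then $|B|<n$. An induction on formulas therefore gives:
$$M_{n,i}\text{ and }M\text{ agree on all formulas of length at most }n.\tag{9}$$

**Lemma 8.** *Suppose that every member of $\mathcal G$ of length less than $n$ is true in $M$. Then $M_{n,i}$ satisfies (6) at every application term, except possibly at the terms $T^i_\theta$. If $n=\infty$, there are no exceptions.*

*Proof.* All sets $[t]$ in this proof refer to $M_{n,i}$. At $u$ and at $x_{\alpha,\tau}$, the right factor justifies nothing. It remains to consider the prefixes $T^j_\theta$ with $j\ge1$.

Suppose that $j<i$, or that $j=i$ and $n=\infty$. Then $t_j=h_\theta$ and $D(T^j_\theta)$ is not truncated, so
$$[T^{j-1}_\theta]\cdot[h_\theta]\subseteq I(T^{j-1}_\theta)\cdot I(h_\theta)=D(T^j_\theta).$$

Now suppose that $j>i$. Let $(G\to B)\in[T^{j-1}_\theta]$ and $G\in[t_j]$. Since $j-1\ge i$, the formula $G\to B$ belongs to $I(T^{j-1}_\theta)$ and has length less than $n$. We claim that $G\in I(t_j)$.

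* If $t_j$ is $h_\theta$ or some $x_{\alpha,\tau}$, then $[t_j]\subseteq D(t_j)=I(t_j)$.
* If $t_j={??u}$, the claim follows from (7), (8) and $[u]\subseteq Q$.
* Otherwise $t_j={?t}$, where $t$ is some $u$ or $x_{\alpha,\tau}$. Then $G=\neg t{:}A$ is true in $M_{n,i}$, and $|A|<n$. Suppose $A\in I(t)$. Since $I(t)\subseteq\mathcal G$, the formula $A$ is true in $M$, and by (9) it is true in $M_{n,i}$. As $D(t)=I(t)$, the formula $t{:}A$ is then true in $M_{n,i}$, a contradiction. So $A\notin I(t)$, which means $G\in I(?t)$.

The claim gives $B\in I(T^j_\theta)$. Since $|B|<n$, we have $B\in D(T^j_\theta)$. ∎

**Lemma 9.** *Every $F\in\mathcal G$ is true in $M$.*

*Proof.* Use induction on $n=|F|$.

By Lemma 5, there is a set $\Gamma$ of at most $2\,\#k+\#m=\ell$ axioms such that $F$ is true in every structure that satisfies $\Gamma$ and has $D(u)=Q$ for all $u\in U$. For $F\in Q$, this is part 1 of that lemma. For $F\in C_\alpha(A,B)$ with $A,B\in Q$, take the union of the sets from part 1 for $A$ and $B$ and the set from part 2 for $F$.

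An axiom is an instance of App at no more than one application term. Since $|\Gamma|\le\ell$, we can choose $i\in\{1,\dots,\ell+1\}$ such that no member of $\Gamma$ is an instance of App at any term $T^i_\theta$.

By the induction hypothesis, Lemma 8 applies to $M_{n,i}$. Together with Lemma 4(1), it gives $M_{n,i}\models\Gamma$. Hence $M_{n,i}\models F$, and (9) gives $M\models F$. ∎

By Lemma 9, and Lemma 8 with $n=\infty$, the structure $M$ is a model. Since it satisfies $\Phi$, we have $\neg\Phi\notin\mathsf L_{\max}$. This proves (B) and completes the proof of Theorem 1. ∎

## 7. Consequences

**Corollary 10.** *Let $\mathsf L$ be J5 extended by any subset of $\{\mathrm{jD},\mathrm{jT},\mathrm{j4},\mathrm{jB}\}$. Let $\mathcal{CS}$ be any axiomatically appropriate schematic constant specification for $\mathsf L$. Then $\mathsf L_{\mathcal{CS}}$ is undecidable. If its axioms and $\mathcal{CS}$ are recursively enumerable, it is $\Sigma^0_1$-complete. In particular, J5, JD5, JT5, J45, JD45 and JT45 with their total constant specifications are $\Sigma^0_1$-complete.*

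*Proof.* Restricting $\mathcal{CS}$ to the schemes of J5 gives an axiomatically appropriate schematic specification for J5, so Theorem 1 applies. Under the additional assumption, derivations can be enumerated. ∎

Combining this with the decidability results quoted in Section 1 gives a complete classification.

**Corollary 11.** *Consider J, JD, JT, J4, JD4, LP and their six extensions by j5. Give each of them finitely many propositional axiom schemes and a decidable, axiomatically appropriate, schematic constant specification. Such a logic is decidable if and only if j5 is not among its axioms.*

Every derivation uses only finitely many members of the constant specification. One might therefore hope to extend Studer's theorem by bounding the part that is needed. This is impossible.

**Corollary 12.** *Write formulas over a finite alphabet. There is no computable function $\beta$ such that every theorem $A$ of JT45 with the total specification is derivable using a finite specification of total length at most $\beta(A)$.*

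*Proof.* There are finitely many specifications of total length at most $\beta(A)$, and they can be listed. By the deduction theorem, $A$ is derivable with a finite specification $\mathcal{CS}'$ exactly when $\bigwedge\mathcal{CS}'\to A$ is derivable with the empty one. The latter is decidable by [11]. So $\beta$ would give a decision procedure for JT45, contradicting Corollary 10. ∎

Finally, validity in S5 is coNP-complete [4]. Thus making the modalities explicit turns a coNP-complete logic into an undecidable one.
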